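\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cobs}{C_{\mathrm{obs}}}
\newcommand{\Lap}{\Delta_{\mathrm{disc}}}

\begin{document}

\title[Observable sets for arbitrary potentials]{Observable sets for lattice Schr\"odinger equations with arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the observable sets for the Schr\"odinger equation on $\Z$ with an arbitrary real potential, bounded or not. Observability at some time, at any time, and from any time set of positive measure are all equivalent to a sampling condition for Dirichlet eigenvectors. We also find the optimal worst-case exponent of the small-time cost. This removes the hypothesis $V(n)\to c$ from a theorem of Wan and Zhang. On $\Z^d$ we characterize observability at some time for every real potential, and at any time for every potential with bounded gradient. For the free equation on $\Z^2$ and sets of high density, the criterion becomes a local connectivity condition on diagonals.
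\end{abstract}

\maketitle

\section{Introduction}

We consider the Schr\"odinger equation
\begin{equation}\label{eq:S}
 i\partial_tu=Hu,\qquad u(0)=f\in\ell^2(\Z^d),\qquad H=-\Lap+V,
\end{equation}
where $V:\Z^d\to\R$ is any function. Write $Af(x)=\sum_{y\sim x}f(y)$ and $D=2d+V$, so that $H=D-A$. This operator is self-adjoint on the domain of $V$. Norms without a subscript are $\ell^2$ norms or operator norms, and $Q_L(x)$ is the cube $\{y\in\Z^d:\|y-x\|_\infty\le L\}$, with $Q_L=Q_L(0)$.

\begin{definition}
A set $E\subset\Z^d$ is \textbf{observable from} a measurable set $S\subset(0,\infty)$ if there is $C$ such that
\[
 \|f\|^2\le C\int_S\|\one_Ee^{-itH}f\|^2\dd t\qquad\text{for all }f\in\ell^2(\Z^d).
\]
When $S=(0,T)$ we say that $E$ is \textbf{observable at time $T$}, and denote the best constant by $\Cobs(T)$. The expressions \textbf{at some time} and \textbf{at any time} mean for some $T>0$ and for every $T>0$.
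\end{definition}

By duality, observability at time $T$ amounts to exact controllability in time $T$ with controls supported in $E$; see \cite{TW}. The set $E$ is \emph{$\gamma$-thick} if for some $L$ we have $|E\cap Q_L(x)|\ge\gamma|Q_L|$ for all $x$. It is \emph{thick} if this holds for some $\gamma>0$. Let $g(E)$ be the supremum of the cardinalities of the connected components of $E^c$, with $g(\Z^d)=0$. On $\Z$, thickness means $g(E)<\infty$.

Our starting point is the work of Wan and Zhang \cite{WZ}. A set $E\subset\Z$ satisfies their \emph{local arithmetic condition} (LAC) if there is $L$ such that, for every $m$, the differences of the points of $E\cap[m-L,m+L]$ generate $\Z$. They prove that when $V(n)\to c\in\R$, observability at some time, observability at any time and LAC are equivalent \cite[Theorem 1.1]{WZ}. Their proof treats $V-c$ as a compact perturbation, and its passage to small times uses the boundedness of $H$.

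For general potentials LAC is neither necessary nor sufficient (Remark \ref{rem:3Z}). The following condition replaces it. For a finite interval $I\subset\Z$, let $H_I$ be the matrix $\one_IH\one_I$ on $\ell^2(I)$.

\begin{definition}
A set $E\subset\Z$ satisfies \textbf{DSC} (the Dirichlet sampling condition) for $V$ if there is $c>0$ such that, for every finite interval $I=[a,b]$ and every eigenvector $\phi$ of $H_I$,
\begin{equation}\label{eq:DSC}
 \sum_{n\in(E\cap I)\cup\{a,b\}}|\phi(n)|^2\ge c\sum_{n\in I}|\phi(n)|^2 .
\end{equation}
\end{definition}

These eigenvectors are explicit: up to a factor, $\phi(n)=\det(H_{[a,n-1]}-\lambda)$, where $\lambda$ is the eigenvalue. Our main result makes no assumption on the potential.

\begin{theorem}\label{thm:1d}
Let $V:\Z\to\R$ be arbitrary and let $E\subset\Z$. The following are equivalent:
\begin{enumerate}
\item[(i)] $E$ is observable at some time;
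\item[(ii)] $E$ is observable at any time;
\item[(iii)] $E$ is observable from every set of times of positive measure;
\item[(iv)] $E$ satisfies DSC.
\end{enumerate}
If they hold, then $g=g(E)$ is finite and, with $C=C(V,E)$,
\begin{equation}\label{eq:cost}
 \Cobs(T)\le C\,T^{-4g-1},\qquad 0<T\le1 .
\end{equation}
For each $g\ge0$ there are a potential and an observable set with $g(E)=g$ for which the reverse inequality also holds, with another positive constant.
\end{theorem}

For many potentials the criterion takes a simple form. In the next statement, ``observable'' refers to any of (i)--(iii).

\begin{theorem}\label{thm:explicit}
Let $E\subset\Z$ and $V'(n)=V(n+1)-V(n)$.
\begin{enumerate}
\item[(a)] If $V'(n)\to0$ as $|n|\to\infty$, then $E$ is observable if and only if it satisfies LAC.
\item[(b)] Suppose that $V'$ has finite nonzero limits at $+\infty$ and at $-\infty$, or that $V(n)=v(\theta+n\alpha)$ with $\alpha$ irrational and $v$ a nonconstant real $1$-periodic trigonometric polynomial. Then $E$ is observable if and only if it is thick.
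\item[(c)] If $|V'(n)|\to\infty$ as $|n|\to\infty$, then $E$ is observable if and only if $E^c$ is finite.
\item[(d)] $E$ is observable for every bounded potential if and only if $E\cap(E+1)$ is thick.
\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorem 1.1]{WZ}. Part (b) covers the Stark and almost Mathieu operators, for which the arithmetic obstruction disappears. For $V(n)=|n|^\beta$ we obtain three regimes: the criterion is LAC if $0<\beta<1$, thickness if $\beta=1$, and finiteness of $E^c$ if $\beta>1$. On the real line, by comparison, thickness is the criterion for every bounded continuous potential \cite{HWW,SSY}. Power potentials on $\R$ are studied in \cite{HWW,CLL,YcW}.

In higher dimensions \cite{WZ} treats complements of finite sets and leaves the general characterization open. We give one in terms of limits of translates. Let $\R\cup\{\infty\}$ be the one-point compactification of $\R$.

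\begin{definition}
The \textbf{hull} of $(V,E)$ consists of all pairs $(W,F)$, with $W:\Z^d\to\R\cup\{\infty\}$ and $F\subset\Z^d$, such that
\begin{equation}\label{eq:hull}
 V(\cdot+x_k)-\lambda_k\to W,\qquad \one_{E-x_k}\to\one_F\qquad\text{pointwise}
\end{equation}
for some $x_k\in\Z^d$ and $\lambda_k\in\R$. An \textbf{invisible state} is a bounded function $\psi\ne0$ such that, for some pair in the hull,
\[
 \psi=0\ \text{ on }F\cup\{W=\infty\},\qquad -\Lap\psi+W\psi=0\ \text{ on }\{W\neq\infty\}.
\]
\end{definition}

Any sequence $(x_k,\lambda_k)$ has a subsequence along which \eqref{eq:hull} holds, and the hull is translation invariant. The sites where $W=\infty$ act as Dirichlet walls.

\begin{theorem}\label{thm:Zd}
Let $d\ge1$, let $V:\Z^d\to\R$ be arbitrary and let $E\subset\Z^d$. Then $E$ is observable at some time if and only if there is no invisible state. Moreover:
\begin{enumerate}
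\item[(a)] If $\sup_{x\sim y}|V(x)-V(y)|<\infty$, this is equivalent to observability from every set of times of positive measure.
\item[(b)] If $g=g(E)<\infty$, it is equivalent to observability at any time, and then $\Cobs(T)\le CT^{-4dg-1}$ for $0<T\le1$.
\item[(c)] If $V$ is bounded, it is equivalent to the heat observability inequality $\|f\|^2\le C_T\int_0^T\|\one_Ee^{-tH}f\|^2\dd t$ for some $T>0$, and also for every $T>0$.
\end{enumerate}
\end{theorem}

Part (c) extends \cite[Theorem 1.2]{WZ}, and Corollary \ref{cor:ext} extends \cite[Theorem 1.3]{WZ} to unbounded potentials. For other results on discrete heat equations, see \cite{BJW,MSST}.

For the free equation on $\Z^2$, the complement of a diagonal has density one and is not observable \cite[Example 1.1]{WZ}. We show that at high density the diagonals are the only source of obstructions. For $X\subset\Z^2$ let $\mathcal B(X)$ be the graph whose vertices are the lines $\{x_1+x_2=s\}$ and $\{x_1-x_2=t\}$, $s,t\in\Z$, and in which each $p\in X$ is an edge joining the two lines through $p$.

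\begin{definition}
A set $E\subset\Z^2$ satisfies \textbf{LBC} (the local bishop condition) if there is $L$ such that, for every $p\in\Z^2$, the two lines through $p$ are connected in $\mathcal B(E\cap Q_L(p))$.
\end{definition}

Thus a chess bishop can leave $p$ along one diagonal and return along the other, turning only at nearby points of $E$.

\begin{theorem}\label{thm:Z2}
Let $d=2$ and $V=0$. Every set that is observable at some time satisfies LBC. If $E$ is $\gamma$-thick with $\gamma>99/100$ and satisfies LBC, then $E$ is observable at any time.
\end{theorem}

Let us indicate where the ingredients come from. As in \cite{WZ}, we start from Miller's resolvent criterion \cite{M}. Passing to limits of translates is the method of limit operators \cite{RRS,LS}. Translation hulls have recently been used by Simpore \cite{Sim} in an abstract observability criterion with applications to transport systems. Cutting off a bounded solution is Shnol's classical argument, and it is applied to controllability on covering graphs in \cite{MSST}. For small times we use the Tur\'an--Nazarov inequality \cite{N}, whose constant does not depend on the frequencies. We combine it with the standard invariance of observability under output injection, and with a propagation bound of Lieb--Robinson type \cite{LR}. Measurable time sets in the continuum are treated by Burq and Zhu \cite{BZ}. Theorem \ref{thm:Z2} uses the polynomial structure along diagonals and the covering idea of Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS}; see also \cite{YlW} on supports of lattice eigenfunctions.

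One case is not settled here. If $d\ge2$, the gradient of $V$ is unbounded and $g(E)=\infty$, we do not know whether observability at some time implies observability at any time. We also do not claim that the constant $99/100$ is optimal.

Section \ref{sec:2} proves Theorems \ref{thm:Zd} and \ref{thm:1d}, in this order. Section \ref{sec:3} derives Theorems \ref{thm:explicit} and \ref{thm:Z2}.

\section{Observable sets on lattices}\label{sec:2}

\subsection{Observability at some time}

By \cite[Theorem 5.1]{M}, the set $E$ is observable at some time if and only if there is $M>0$ such that
\begin{equation}\label{eq:Hautus}
 \|f\|^2\le M\big(\|(H-\lambda)f\|^2+\|\one_Ef\|^2\big)
\end{equation}
for all $\lambda\in\R$ and all $f$ in the domain of $H$.

Given \eqref{eq:hull}, we write
\[
 V_k=V(\cdot+x_k)-\lambda_k,\qquad H_k=-\Lap+V_k,\qquad \Omega=\{W\ne\infty\}.
\]
For $f$ vanishing outside $\Omega$, let $H_Wf$ equal $-\Lap f+Wf$ on $\Omega$ and $0$ elsewhere. The first lemma transfers test functions from the limit back to $H$.

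\begin{lemma}\label{lem:lift}
Let $f$ be finitely supported in $\Omega$. There are $f_k$, supported in a fixed finite set, such that $f_k\to f$ and $H_kf_k\to H_Wf$.
\end{lemma}

\begin{proof}
Put $f_k=f$ on $\Omega$ and $f_k=Af/(2d+V_k)$ at the finitely many points of $\Omega^c$ where $Af\neq0$. Put $f_k=0$ elsewhere. This is defined for large $k$, and $f_k\to f$. On $\Omega^c$ we have $H_kf_k=Af-Af_k\to0$. On $\Omega$ we have $H_kf_k\to(2d+W)f-Af$.
\end{proof}

\begin{proposition}\label{prop:hull}
The estimate \eqref{eq:Hautus} holds for some $M$ if and only if there is no invisible state.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:Hautus} holds and that $\psi$ is an invisible state for $(W,F)$. Let $f=\one_{Q_R}\psi$ and $m(R)=\|f\|^2$. Then
\[
 H_Wf=\one_\Omega(\one_{Q_R}A-A\one_{Q_R})\psi .
\]
The commutator involves only edges leaving $Q_R$, so $\|H_Wf\|^2\le4d^2(m(R+1)-m(R-1))$. Apply the translate of \eqref{eq:Hautus} to the functions of Lemma \ref{lem:lift}. Since $f=0$ on $F$, the limit gives
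\[
 m(R-1)\le m(R)\le4d^2M\big(m(R+1)-m(R-1)\big),\qquad R\ge1 .
\]
Thus $m$ grows exponentially. This is impossible because $\psi$ is bounded.

Conversely, suppose that \eqref{eq:Hautus} fails for every $M$. There are unit vectors $f_k$ and numbers $\lambda_k$ such that
\[
 h_k:=|(H-\lambda_k)f_k|+\one_E|f_k|\quad\text{satisfies}\quad\|h_k\|\to0 .
\]
For $\delta>0$ put
\[
 \mathcal M_\delta f(x)=\max_ze^{-\delta|z-x|}|f(z)|,\qquad\kappa(\delta)^2=\sum_ze^{-2\delta|z|}.
\]
Then $\|f\|\le\|\mathcal M_\delta f\|\le\kappa(\delta)\|f\|$. Choose $\delta_k\to0$ so slowly that $\varepsilon_k:=\kappa(\delta_k)\|h_k\|\to0$. As $\|\mathcal M_{\delta_k}h_k\|\le\varepsilon_k\|\mathcal M_{\delta_k}f_k\|$, there is a point $y_k$ with
\[
 \mathcal M_{\delta_k}h_k(y_k)\le\varepsilon_k\mathcal M_{\delta_k}f_k(y_k).
\]
Let $x_k$ attain the maximum defining $\mathcal M_{\delta_k}f_k(y_k)$, and set $\psi_k=f_k(x_k+\cdot)/f_k(x_k)$. The triangle inequality gives, for all $z$,
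\[
 |\psi_k(z)|\le e^{\delta_k|z|},\qquad
 |H_k\psi_k(z)|+\one_{E-x_k}(z)|\psi_k(z)|\le\varepsilon_ke^{\delta_k|z|}.
\]
Along a subsequence, \eqref{eq:hull} holds and $\psi_k\to\psi$ pointwise. We have $|\psi|\le1=\psi(0)$ and $\psi=0$ on $F$, and the limiting equation holds on $\Omega$. For each $z$ the sequence $V_k(z)\psi_k(z)$ is bounded, so $\psi(z)=0$ if $W(z)=\infty$. Hence $\psi$ is an invisible state.
\end{proof}

\subsection{Observability at any time}

Let $\mathcal P_N$ be the set of functions $p$ on $\R$ such that $\prod_{j=1}^N(i\partial_t-\omega_j)p=0$ for some real $\omega_1,\dots,\omega_N$. Nazarov's theorem \cite[Theorem I]{N} gives an absolute constant $C_0\ge1$ with the following property. If $p$ is a linear combination of $N$ exponentials with real frequencies, $I$ is a bounded interval and $S\subset I$ has positive measure, then
\[
 \sup_I|p|\le(C_0|I|/|S|)^{N-1}\sup_S|p| .
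\]
By perturbing the $\omega_j$, this extends to all $p\in\mathcal P_N$. Apply it to the subset of $S$ where $|p|^2\le2\|p\|_{L^2(S)}^2/|S|$, which has measure at least $|S|/2$. We obtain
\begin{equation}\label{eq:TN}
 \|p\|_{L^2(I)}^2\le\Gamma^{2N-1}\|p\|_{L^2(S)}^2,\qquad \Gamma=2C_0|I|/|S|,\qquad p\in\mathcal P_N .
\end{equation}

Throughout this subsection $u(t)=e^{-itH}f$, and $\|\cdot\|_S$ is the norm of $L^2(S;\ell^2)$. We first treat sets whose complement has small components.

\begin{proposition}\label{prop:cost}
Let $V$ be arbitrary and $g=g(E)<\infty$. If $E$ is observable at some time, then $\Cobs(T)\le CT^{-4dg-1}$ for $0<T\le1$.
\end{proposition}

\begin{proof}
Let $E$ be observable at time $T_0\ge1$. We remove the influence of the observed sites by setting
\[
 H^\flat=H+A\one_E=D-A\one_{E^c},\qquad v(t)=e^{-itH^\flat}f .
\]
Then $\|e^{-itH^\flat}\|\le e^{2d|t|}$, and Duhamel's formula gives
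\[
 u(t)-v(t)=i\int_0^te^{-i(t-s)H^\flat}A\one_Eu(s)\dd s=i\int_0^te^{-i(t-s)H}A\one_Ev(s)\dd s .
\]
Hence, with $C_1=1+2dT_0e^{2dT_0}$,
\begin{equation}\label{eq:inj}
 C_1^{-1}\|\one_Eu\|_{(0,T)}\le\|\one_Ev\|_{(0,T)}\le C_1\|\one_Eu\|_{(0,T)},\qquad 0<T\le T_0 .
\end{equation}

On each component $\Lambda$ of $E^c$ we have $i\partial_tv=\one_\Lambda H\one_\Lambda v$. So for $y\notin E$ the function $v(\cdot,y)$ is a combination of at most $g$ exponentials with real frequencies. For $x\in E$,
\[
 (i\partial_t-D(x))v(t,x)=-\sum_{y\sim x,\ y\notin E}v(t,y),
\]
and therefore $v(\cdot,x)\in\mathcal P_{2dg+1}$. Summing \eqref{eq:TN} over $x\in E$ and using \eqref{eq:inj} twice, we find
\[
 \|f\|^2\le\Cobs(T_0)\|\one_Eu\|_{(0,T_0)}^2
 \le\Cobs(T_0)\,C_1^4\Big(\frac{2C_0T_0}T\Big)^{4dg+1}\|\one_Eu\|_{(0,T)}^2 .\qedhere
\]
\end{proof}

For measurable time sets we approximate $u(\cdot,x)$ by elements of $\mathcal P_N$, with an error that beats the loss in \eqref{eq:TN}.

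\begin{lemma}\label{lem:approx}
Assume that $d=1$, or that $K:=\sup_{x\sim y}|V(x)-V(y)|<\infty$. Let $T_0,\varepsilon>0$ and $\Gamma\ge1$. There is $N$ such that for every $f$ one can find $p_x\in\mathcal P_N$, $x\in\Z^d$, with
\[
 \Big(\sum_x|u(t,x)-p_x(t)|^2\Big)^{1/2}\le\varepsilon\Gamma^{-N}\|f\|,\qquad0\le t\le T_0 .
\]
\end{lemma}

\begin{proof}
Put $A(t)=e^{itD}Ae^{-itD}$. Its entries are $e^{it(V(x)-V(y))}A_{xy}$, and
\begin{equation}\label{eq:Dyson}
 w(t):=e^{itD}u(t)=\sum_{k\ge0}i^k\int_{0<t_k<\dots<t_1<t}A(t_1)\cdots A(t_k)f\dd t_1\cdots\dd t_k .
\end{equation}

Let $d=1$. Take $N=2r+1$, $I_x=[x-r,x+r]$ and
\[
 p_x(t)=\big(e^{-itH_{I_x}}\one_{I_x}f\big)(x)\in\mathcal P_N .
\]
At the point $x$, the $k$th term of \eqref{eq:Dyson} is a sum over the walks of length $k$ starting at $x$. A walk ending at $y$ contributes at most $t^k|f(y)|/k!$ in modulus. Keeping only the walks that stay in $I_x$ gives $e^{itD(x)}p_x(t)$. All other walks have length greater than $r$, so
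\[
 |u(t,x)-p_x(t)|\le\sum_{k>r}\frac{T_0^k}{k!}(A^k|f|)(x).
\]
The $\ell^2$ norm of the right side is at most $e^{2T_0}(2T_0)^{r+1}\|f\|/(r+1)!$. For large $r$ this is at most $\varepsilon\Gamma^{-2r-1}\|f\|$.

Now let $K<\infty$. Then $A(z)$ is entire and $\|A(z)\|\le2de^{K|z|}$. By \eqref{eq:Dyson}, $w$ extends to an entire function with $\|w(z)\|\le\exp(2d|z|e^{K|z|})\|f\|$. Let $w_N$ be its Taylor polynomial of degree $N-1$ at $0$. Cauchy's estimates on $|z|=2\Gamma T_0$ give
\[
 \|w(t)-w_N(t)\|\le C(2\Gamma)^{-N}\|f\|,\qquad 0\le t\le T_0,
\]
with $C$ independent of $N$ and $f$. Take $N$ large and $p_x(t)=e^{-itD(x)}w_N(t,x)$.
\end{proof}

\begin{proposition}\label{prop:meas}
Under either assumption of Lemma \ref{lem:approx}, a set that is observable at some time is observable from every $S\subset(0,\infty)$ of positive measure.
\end{proposition}

\begin{proof}
Choose $T_0$ so large that $E$ is observable at time $T_0$ and $S$ meets $I=(0,T_0)$ in positive measure. We may assume $S\subset I$. Apply Lemma \ref{lem:approx} with the $\Gamma$ of \eqref{eq:TN}, and write $p=(p_x)_x$. By \eqref{eq:TN}, $\|\one_Ep\|_I\le\Gamma^N\|\one_Ep\|_S$. Hence
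\[
 \Cobs(T_0)^{-1/2}\|f\|\le\|\one_Eu\|_I\le\Gamma^N\|\one_Eu\|_S+2\varepsilon\sqrt{T_0}\,\|f\| .
\]
For small $\varepsilon$ the last term is absorbed on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Zd}]
The first assertion is Proposition \ref{prop:hull}. Parts (a) and (b) are Propositions \ref{prop:meas} and \ref{prop:cost}.

For (c), recall from \cite[Lemma 2.5]{WZ} that, for a bounded self-adjoint generator and a bounded observation operator, Schr\"odinger observability at some time implies heat observability at any time. Conversely, if \eqref{eq:Hautus} fails, take $f_k,\lambda_k$ as in the proof of Proposition \ref{prop:hull}. The $\lambda_k$ are bounded because $H$ is. For $0\le t\le T$, Duhamel's formula gives
\[
 \|\one_Ee^{-tH}f_k\|\le C_T\big(\|\one_Ef_k\|+\|(H-\lambda_k)f_k\|\big)\to0 .
\]
So heat observability fails for every $T$.
\end{proof}

\begin{corollary}\label{cor:ext}
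If $E^c$ is finite, then $E$ is observable at any time for every $V:\Z^d\to\R$.
\end{corollary}

\begin{proof}
Let $\psi$ be an invisible state. The sequence $x_k$ in \eqref{eq:hull} is bounded, since otherwise $F=\Z^d$. Thus $W$ is finite everywhere and $\psi$ has finite support. Take $y$ in the support with maximal first coordinate. The equation at $y+e_1$ gives $\psi(y)=0$, a contradiction. Now apply Theorem \ref{thm:Zd}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:1d}}

\begin{proposition}\label{prop:DSC}
Let $d=1$. Then DSC is equivalent to \eqref{eq:Hautus}, and it implies $g(E)<\infty$.
\end{proposition}

\begin{proof}
Let $H_I\phi=\lambda\phi$ with $I=[a,b]$, and extend $\phi$ by zero. Then $\|(H-\lambda)\phi\|^2=|\phi(a)|^2+|\phi(b)|^2$. So \eqref{eq:Hautus} implies DSC.

Now assume DSC. If $I\cap E=\emptyset$, summing \eqref{eq:DSC} over an orthonormal eigenbasis gives $c|I|\le2$. Hence $g(E)\le2/c$, and every set $F$ in the hull is thick.

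Suppose that $\psi$ is an invisible state for $(W,F)$. We may assume $\psi(0)\ne0$. We may also replace $\psi$ by its restriction to the component $\Omega_0$ of $\Omega$ containing $0$. We choose an endpoint $b>0$ such that
\begin{equation}\label{eq:end}
 \psi(b+1)=0,\qquad|\psi(b)|^2\le\frac c4\sum_{n=0}^b|\psi(n)|^2 .
\end{equation}
If $\Omega_0$ is bounded above, take $b=\max\Omega_0+1$. Otherwise take a large $b$ with $b+1\in F$. The inequality in \eqref{eq:end} then holds because $\psi$ is bounded: either the sum diverges as $b\to\infty$, or $\psi(b)\to0$. Choose $a<0$ in the same way on the left. Put $I=[a,b]$ and $f=\one_I\psi$. Then $H_Wf=0$ on $I$.

Let $f_k$ be given by Lemma \ref{lem:lift}. Since $\one_{I^c}f_k\to0$, we have $\one_If_k\to f\ne0$ and $(H_k)_I\one_If_k\to0$. Therefore $(H_k)_I$ has an eigenvalue $\mu_k\to0$. Let $\phi_k$ be a corresponding unit eigenvector, and pass to a subsequence with $\phi_k\to\phi$.

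The eigenvalue equation shows that $V_k(n)\phi_k(n)$ is bounded for each $n\in I$. So $\phi$ vanishes on $I\setminus\Omega_0$, which contains only endpoints where $W=\infty$. On the interval $I\cap\Omega_0$, both $\phi$ and $f$ are null vectors of the Dirichlet restriction of $H_W$. Such a vector is determined by its first entry, so $\phi$ is a multiple of $f$.

Finally, DSC is unchanged by translations and by adding constants to $V$. Apply it to $\phi_k$ and let $k\to\infty$. Since $f=0$ on $F$, we get from \eqref{eq:end}
\[
 c\|f\|^2\le|f(a)|^2+|f(b)|^2\le\frac c2\|f\|^2 .
\]
This is a contradiction. Proposition \ref{prop:hull} now gives \eqref{eq:Hautus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
Clearly (iii)$\Rightarrow$(ii)$\Rightarrow$(i). Proposition \ref{prop:meas} gives (i)$\Rightarrow$(iii), and Proposition \ref{prop:DSC} gives (i)$\Leftrightarrow$(iv). The bound \eqref{eq:cost} follows from Proposition \ref{prop:cost}.

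It remains to prove optimality. For $g=0$ we have $\Cobs(T)=1/T$. For $g\ge1$, let $q=g+1$, $E=q\Z$ and
\[
 V(n)=\begin{cases}|n|,&n\in2q\Z,\\ 5,&n\in\{1,\dots,g\}+2q\Z,\\ 0,&\text{otherwise.}\end{cases}
\]
Put $J=[1,2q-1]$. The Dirichlet spectra of its halves $[1,q-1]$ and $[q+1,2q-1]$ lie in $(5,9)$ and $(0,4)$, so they are disjoint.

Suppose that $\psi$ is an invisible state. After a translation, $F=E$, $\psi$ is not zero on $J$, and $W=V-\lambda$ on $J$ for some $\lambda\in\R$. As $\psi$ vanishes at $0$, $q$ and $2q$, its restriction to each half is either zero or an eigenvector with eigenvalue $\lambda$. So one restriction is zero. The equation at $q$ gives $\psi(q-1)=-\psi(q+1)$, and then the recurrence shows that the other is zero too. This contradiction proves that $E$ is observable.

Since $|J|=2g+1$, there is a unit vector $f\in\ell^2(J)$ with $(H_J^jf)(q)=0$ for $0\le j<2g$. Thus $|(e^{-itH_J}f)(q)|\le Ct^{2g}$. Take $x_k=2qk$ and $\lambda_k=0$ in \eqref{eq:hull}, so that $W=\infty$ at $0$ and $2q$. If $H_J\phi=\mu\phi$, Lemma \ref{lem:lift} gives $\phi_k\to\phi$ with $(H_k-\mu)\phi_k\to0$. Hence $e^{-itH_k}\phi\to e^{-it\mu}\phi$ locally uniformly in $t$. By linearity, $e^{-itH_k}f\to e^{-itH_J}f$ in the same sense. Testing observability on the translates of $f$ by $x_k$, we obtain
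\[
 1\le\Cobs(T)\int_0^T|(e^{-itH_J}f)(q)|^2\dd t\le C^2\,\Cobs(T)\,T^{4g+1}.\qedhere
\]
\end{proof}

\section{Explicit criteria}\label{sec:3}

\subsection{Proof of Theorem \ref{thm:explicit}}

We use two elementary facts about a nonzero solution of $(2+W)\psi=A\psi$ on $\Z$, with $W$ finite.
\begin{enumerate}
\item[(Z1)] It has no two consecutive zeros.
\item[(Z2)] It has at most one zero in any interval on which $|2+W|\ge2$.
\end{enumerate}
The first follows from the recurrence. For the second, note that the adjacency matrix of a finite path has norm less than $2$. So the Dirichlet problem between two zeros has only the trivial solution, and (Z1) applies. Note also that if $V'$ is bounded, then a potential in the hull is either finite everywhere or identically $\infty$. In the latter case it carries no invisible state.

\begin{proof}[Proof of (a)]
Assume LAC, and let $\psi$ be an invisible state for $(W,F)$. Then $F$ satisfies LAC and $W(n+1)-W(n)\to0$ as $n\to\infty$. Choose $m_k\in F$ with $m_k\to\infty$. By (Z2) and the thickness of $F$, the sequence $W(m_k)$ is bounded. Along a subsequence, $W(m_k+\cdot)$ tends to a constant, and $F-m_k$ tends to a set $F'$ satisfying LAC.

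By (Z1) and the recurrence, $\psi(m_k+\cdot)/\psi(m_k+1)$ converges pointwise. Its limit $s$ solves a constant coefficient equation, vanishes on $F'$, and has $s(0)=0$, $s(1)=1$. If $s(q)=0$, then $s(q+\cdot)$ is a nonzero multiple of $s$. So the zeros of $s$ form a proper subgroup of $\Z$, which contradicts LAC for $F'$.

If LAC fails, there are $m_k$ such that the differences of $E\cap[m_k-k,m_k+k]$ do not generate $\Z$. By passing to subintervals of longer intervals, we may arrange $|m_k|\to\infty$. A limit $F$ of $E-m_k$ is then contained in $r+q\Z$ for some $r$ and some $q\ge2$. With $\lambda_k=V(m_k)+2-2\cos(\pi/q)$ we get $W\equiv2\cos(\pi/q)-2$. The function $\sin(\pi(n-r)/q)$ is an invisible state.
\end{proof}

\begin{proof}[Proof of (b)]
Thickness is necessary by Theorem \ref{thm:1d}. Suppose that $E$ is thick and that $\psi$ is an invisible state for $(W,F)$. Then $F$ is thick. In the first case $|W(n)|\to\infty$ as $n\to\infty$, which contradicts (Z2).

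In the second case $W(n)=v(\theta'+n\alpha)-\lambda$ for some $\theta'$ and $\lambda$. By (Z1) and thickness, there are $\ell\ge1$ and infinitely many $m\in F$ with $m+\ell+1\in F$. For each such $m$, the restriction of $\psi$ to $[m+1,m+\ell]$ is a nonzero Dirichlet null vector. Thus $P(\theta'+m\alpha)=0$, where $P(\xi)$ is the determinant of the tridiagonal matrix with diagonal $2+v(\xi+j\alpha)-\lambda$, $1\le j\le\ell$, and off-diagonal entries $-1$. Only the product of the diagonal entries contributes to the frequency $\ell\deg v$ of $P$. So $P$ is a nonzero trigonometric polynomial, and has finitely many zeros modulo $1$. This contradicts the irrationality of $\alpha$.
\end{proof}

\begin{proof}[Proof of (c)]
Sufficiency is Corollary \ref{cor:ext}. If $E^c$ is infinite, take $x_k\notin E$ with $|x_k|\to\infty$, and $\lambda_k=V(x_k)+2$. A limit has $W(0)=-2$, $W(\pm1)=\infty$ and $0\notin F$. So $\one_{\{0\}}$ is an invisible state.
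\end{proof}

\begin{proof}[Proof of (d)]
If $E\cap(E+1)$ is thick, every $F$ in the hull contains two consecutive points. For bounded $V$, (Z1) then excludes invisible states.

Otherwise, let $\psi_0$ vanish on $E$ and equal $+1$ and $-1$ alternately on successive components of $E^c$. Put $V=\Lap\psi_0/\psi_0$ on $E^c$ and $V=0$ on $E$. Then $|V|\le2$, and $H\psi_0=0$ on $E^c$ and at the isolated points of $E$. There are arbitrarily long intervals containing no two consecutive points of $E$. Translating their centres to the origin and passing to a limit, we obtain an invisible state.
\end{proof}

\begin{remark}\label{rem:3Z}
The set $3\Z$ fails LAC, but it is observable for every $3$-periodic potential with $V(1)\ne V(2)$, however small. Indeed, a nonzero solution of $H\psi=\lambda\psi$ vanishing on $3\Z$ satisfies $\psi(n+3)=-\rho\psi(n)$, where $\rho=2+V(1)-\lambda$ and $\rho^{-1}=2+V(2)-\lambda$. Thus $|\rho|\ne1$, and $\psi$ is unbounded. In the other direction, $5\Z\cup(5\Z+2)$ satisfies LAC, but by (d) it is not observable for some bounded potential.
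\end{remark}

\subsection{Proof of Theorem \ref{thm:Z2}}

Here an invisible state is a bounded nonzero solution of $A\psi=\mu\psi$, with $\mu\in\R$, that vanishes on a limit $F$ of translates of $E$. We treat $\mu=0$ and $\mu\ne0$ separately.

\begin{lemma}\label{lem:bishop}
There is no invisible state with $\mu=0$ if and only if $E$ satisfies LBC.
\end{lemma}

\begin{proof}
Use the coordinates $s=x_1+x_2$ and $t=x_1-x_2$. The equation $A\psi=0$ says that the mixed second differences of $(-1)^{x_1}\psi$ vanish on both lattices $(2\Z)^2$ and $(2\Z+1)^2$. Its solutions are therefore
\[
 \psi(x)=(-1)^{x_1}\big(\alpha(x_1+x_2)-\beta(x_1-x_2)\big),\qquad\alpha,\beta:\Z\to\C .
\]
Regard $(\alpha,\beta)$ as a function on the vertices of $\mathcal B(F)$. Then $\psi=0$ on $F$ exactly when this function is constant on each component.

If $E$ satisfies LBC, so does $F$. The two lines through any point then lie in one component, and $\psi=0$.

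If LBC fails, choose $p_k$ violating it with $L=k$, and let $F$ be a limit of $E-p_k$. Paths are finite, so the two lines through $0$ lie in different components of $\mathcal B(F)$. The indicator function of one of these components gives an invisible state.
\end{proof}

\begin{lemma}\label{lem:density}
Let $A\psi=\mu\psi$ on $\Z^2$ with $\mu\ne0$ and $\psi\ne0$. If the zero set of $\psi$ is $\gamma$-thick, then $\gamma\le99/100$.
\end{lemma}

\begin{proof}
Let $X$ be the support of $\psi$, and let $r(x)$ be the $\ell^1$ distance from $x$ to $X$. We first prove
\begin{equation}\label{eq:local}
 |X\cap Q_{r(x)}(x)|\ge\tfrac1{25}|Q_{r(x)}| .
\end{equation}
This is clear if $r(x)\le2$. So let $x=0$ and $r=r(0)\ge3$. If $\psi(0,r)\ne0$, the equation at $(0,r-1)$ shows that $\psi(1,r-1)$ or $\psi(-1,r-1)$ is nonzero. By symmetry we may thus assume $\psi(j,r-j)\ne0$ for some $1\le j\le r-1$.

Put $p_k(j)=(-1)^j\psi(j,r+k-j)$. The equation at $(j,r+k-j)$ reads
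\begin{equation}\label{eq:diag}
 p_{k+1}(j+1)-p_{k+1}(j)=p_{k-1}(j)-p_{k-1}(j-1)-\mu p_k(j).
\end{equation}
We have $p_{-1}=0$ on $[0,r-1]$ and $p_{-2}=0$ on $[0,r-2]$. So \eqref{eq:diag} with $k=-1$ shows that $p_0$ is a nonzero constant on $[1,r-1]$. Since $\mu\ne0$, induction in \eqref{eq:diag} shows that $p_k$ agrees on $[k+1,r-1]$ with a polynomial of degree exactly $k$. It therefore has at least $r-1-2k$ nonzero values there. The corresponding points lie in $Q_r$, so
\[
 |X\cap Q_r|\ge\sum_{k\ge0}(r-1-2k)_+\ge\frac{r^2-1}4\ge\frac{(2r+1)^2}{25}.
\]
This proves \eqref{eq:local}.

Now suppose that $\gamma>99/100$, with thickness scale $L$. Tiling by translates of $Q_L$ gives
\begin{equation}\label{eq:upper}
 |X\cap Q_R(x)|\le(1-\gamma)(2R+2L+1)^2\qquad\text{for all }x\text{ and }R .
\end{equation}
By \eqref{eq:local} and \eqref{eq:upper}, $r(x)$ is bounded, say by $r_0$. Go through the squares $Q_{r(x)}(x)$, $x\in Q_R$, in order of decreasing radius, and select each one that is disjoint from those already selected. Call the selected squares $Q_{r_j}(z_j)$. The squares $Q_{2r_j}(z_j)$ cover $Q_R$, and hence
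\[
 |Q_R|\le4\sum_j|Q_{r_j}|\le100\,|X\cap Q_{R+r_0}| .
\]
For large $R$ this contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z2}]
LBC is necessary by Lemma \ref{lem:bishop} and Theorem \ref{thm:Zd}. If $E$ is $\gamma$-thick, so is every limit $F$. When $\gamma>99/100$ and LBC holds, Lemmas \ref{lem:bishop} and \ref{lem:density} exclude all invisible states. Theorem \ref{thm:Zd}(a) completes the proof.
\end{proof}

\begin{remark}
Some density assumption is needed. The periodic set $E=\{x_1\in2\Z\}\cup\{x_2\in3\Z\}$ has density $2/3$. It is not observable, since it is the zero set of $\sin(\pi x_1/2)\sin(\pi x_2/3)$. Yet it satisfies LBC. Indeed, its points with $x_1$ even join the lines $x_1+x_2=s$ and $x_1-x_2=t$ whenever $4\mid s+t$. The points $(1,0)$ and $(1,3)$ then connect all lines of equal parity, and periodicity gives a uniform $L$.
\end{remark}

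\end{document}
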